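\documentclass[onecolumn]{IEEEtran}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\B{\mathbb{B}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\dn{\downarrow}

\begin{document}

\title{Guesswork and large deviations without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When does the number of guesses needed to find a long password obey a
Large Deviation Principle (LDP)? Christiansen and Duffy showed that it
does if the specific R\'enyi entropy exists and is smooth in its order.
That hypothesis is hard to check for sources with memory, and it is
false for some simple ones.

Here we give a necessary and sufficient condition for the LDP, valid for
any source and any side information, and determine all possible rate
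functions. From it we deduce the LDP for every finite-state hidden
Markov source, reducible or not, with discrete or continuous side
information. More generally, it holds whenever word probabilities are
given by matrix products or satisfy a one-sided decoupling inequality.
Smoothness cannot simply be deleted, however. It is exactly the
condition under which the moments of guesswork force the LDP, and there
is a finitary coding of an i.i.d.\ process whose specific R\'enyi
entropy exists at every positive order but whose guesswork has no LDP.
This also answers a question of Hanawal and Sundaresan.
\end{abstract}

\section{Introduction}

Suppose that a password $W_k$ is drawn from $\A^k$, where
$\A=\{1,\ldots,m\}$, and that an attacker, who may have seen side
information $Y_k$, tries the candidates from most to least likely. How
is the number of attempts, the guesswork $G_k$, distributed when $k$ is
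large? Massey \cite{Massey94} began the study of its mean. Arikan
\cite{Arikan96} proved for i.i.d.\ letters and $\alpha>0$ that
\begin{align}
\label{eq:scgf}
\Lambda(\alpha):=\lim_{k\to\infty}\frac1k\log E(G_k^\alpha)
\end{align}
is $\alpha$ times the R\'enyi entropy of order $1/(1+\alpha)$. Malone and
Sullivan \cite{Malone04} and Pfister and Sullivan \cite{Pfister04}
treated sources with memory. Hanawal and Sundaresan \cite{Hanawal11}
showed that the limit exists if the information spectrum satisfies a
Large Deviation Principle (LDP), and asked whether that is so for all
finitary codings of i.i.d.\ processes.

Christiansen and Duffy \cite{CD13} passed from moments to the
distribution. They assumed that the scaled Cumulant Generating Function
(sCGF) $\Lambda$ exists, is given by the specific R\'enyi entropy and is
continuously differentiable on $(-1,\infty)$, and that
$k^{-1}\log P(G_k=1)$ converges. They concluded that
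$\{k^{-1}\log G_k\}$ satisfies a LDP whose rate function is the
Legendre-Fenchel transform $\Lambda^*$. Li \cite{Li19} allowed countable
side information and dispensed with the last assumption, but kept
differentiability. For i.i.d.\ letters the rate function was made
explicit by Beirami et al.\ \cite{Beirami19} and, with side information,
by Girish, Motter and Telatar \cite{Girish26}, who point out that the
hypothesis on $\Lambda$ is hard to verify beyond that case.

Here we determine when the LDP holds. Theorem \ref{thm:main} shows that
it is equivalent to the convergence of
$k^{-1}\log P(G_k=\lceil e^{kx}\rceil)$ for $x=0$ and a dense set of $x$.
The rate functions that occur are exactly those for which $x+I(x)$ is
non-decreasing, so they need not be convex or continuous.

The criterion can be verified without knowing anything about the
smoothness of $\Lambda$. Theorem \ref{thm:decoupled} proves the LDP, with
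rate function $\Lambda^*$, from a lower bound on the probability of
concatenated words. Theorem \ref{thm:matrix} proves it for every source
whose probabilities are given by products of matrices, and so for every
finite-state hidden Markov model of password and side information. No
irreducibility, stationarity or positivity is assumed. The rate function
is
\begin{align}
\label{eq:rate}
I=\min_{(i,j)\text{ linked}}\big(\max(\Lambda_i,\Lambda_j)\big)^*,
\end{align}
where the $\Lambda_i$ are the sCGFs of the irreducible components of the
source and a pair is linked if the source can pass from one to the other.

One might hope that the existence of $\Lambda$ alone is enough. Theorem
\ref{thm:moments} shows that a given $\Lambda$ forces the LDP if and only
if it is differentiable on $(-1,\infty)$, and identifies the points at
which the LDP can fail. The sequences built there are not stationary.
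Theorem \ref{thm:finitary} gives a stationary counterexample that is a
finitary coding of an i.i.d.\ process, and thereby answers the question
in \cite{Hanawal11} in the negative.

Several ingredients come from earlier work. The use of local rates
\cite{Lewis95} together with the monotonicity of guesswork is in
\cite{CD13}. Our decoupling condition extends the selective lower
decoupling of Cuneo, Jak\v{s}i\'c, Pillet and Shirikyan \cite{Cuneo19},
and we adapt their subadditive argument. Their LDP for the information
spectrum assumes a two-sided inequality, whereas guesswork turns out to
need only one side. Connecting words for irreducible matrix products are
due to Feng \cite{Feng09}, and reduction to irreducible blocks was used
for the pressure in \cite{Feng11}. For irreducible hidden chains with no
side information, the differentiability required in \cite{CD13} can be
obtained from \cite{Feng02}. That reducibility can destroy convexity is
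familiar for empirical measures of Markov chains, e.g.\ \cite{Daures25},
as is the failure of their LDP despite rapid mixing \cite{Bryc96}.

\section{A Large Deviation Principle}

Let $(W_k,Y_k)$ have density $P_k(w,y)$ with respect to the product of
counting measure on $\A^k$ and a $\sigma$-finite measure. Taking $Y_k$
constant gives the setting of \cite{CD13}. Throughout, $C$ denotes a
constant that may change from line to line, and $0\cdot\infty=0$.

A \emph{table} is a measurable function $g(w,y)\ge0$ whose row index $w$
ranges over a finite set. For $t>0$, let $g^\dn(t|y)$ be the
$\lceil t\rceil^{\rm th}$ largest entry of $g(\cdot,y)$, or $0$ if there
are too few rows. For $s>0$ put
\begin{align*}
g^\dn(t):=\int g^\dn(t|y)\,dy,\qquad
Z_s(g):=\int\Big(\sum_w g(w,y)^{1/s}\Big)^s dy,\qquad
Z_0(g):=g^\dn(1).
\end{align*}
Then $g^\dn$ is non-increasing and, however ties are broken,
$P(G_k=n)=P_k^\dn(n)$. Also $\log Z_{1+\alpha}(P_k)$ is $\alpha$ times
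Arimoto's conditional R\'enyi entropy of order $1/(1+\alpha)$. We write
$g\otimes h$ for the table $g(w,y)h(w',y')$ with rows $(w,w')$.

Part (c) of the first lemma is a form of the moment bounds in
\cite{Arikan96,Li19}.

\begin{lemma}[Rearranged tables]
\label{lem:tables}
For $t,t'>0$ and $s\ge0$ the following hold.

(a) $(g_1+\cdots+g_K)^\dn(t)\le\sum_i g_i^\dn(t/K)$ and
$(g\otimes h)^\dn(tt')\ge g^\dn(t)h^\dn(t')$.

(b) $g^\dn(t)\le t^{-s}Z_s(g)$ and $Z_s(g\otimes h)=Z_s(g)Z_s(h)$.

(c) If $g$ has at most $m^k$ rows, $\alpha\in\R$ and
$s=\max(1+\alpha,0)$, then
\begin{align*}
\sum_n n^\alpha g^\dn(n),\qquad \max_n n^s g^\dn(n)
\qquad\text{and}\qquad Z_s(g)
\end{align*}
agree up to factors that are polynomial in $k$, uniformly in $g$.
\end{lemma}
\begin{IEEEproof}
Fix $y$. Fewer than $t/K$ entries of $g_i(\cdot,y)$ exceed
$g_i^\dn(t/K|y)$, so fewer than $t$ entries of the sum exceed
$\sum_i g_i^\dn(t/K|y)$. At least $\lceil t\rceil\lceil t'\rceil$ entries
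of the product are as large as $g^\dn(t|y)h^\dn(t'|y')$, if that is
positive. For $s>0$ we have
$t\,g^\dn(t|y)^{1/s}\le\sum_w g(w,y)^{1/s}$. Integrating gives (a) and
(b).

For (c), let $b=\max_n n^sg^\dn(n)$ and $H=1+k\log m$, so that
$\sum_{n\le m^k}1/n\le H$. If $s=0$, all three quantities lie between
$g^\dn(1)$ and $Hg^\dn(1)$. If $s>0$, the sum is at most $Hb$, and it is
at least $b/\max(1,s)$ because
$\sum_{j\le n}j^{s-1}\ge n^s/\max(1,s)$. Finally, $b\le Z_s(g)$ by (b),
while
\begin{align*}
\Big(\sum_w g(w,y)^{1/s}\Big)^s
\le H^s\max_n n^sg^\dn(n|y)
\le(2H)^s\sum_{j:\,1\le 2^j\le m^k}2^{js}g^\dn(2^j|y).
\end{align*}
Integrating gives $Z_s(g)\le(2H)^s(1+k\log_2m)\,b$.
\end{IEEEproof}

Consider tables $\{g_k\}$, where $g_k$ has at most $m^k$ rows and
$g_k^\dn(1)\le e^{Ck}$. For $x\in\R$ define
\begin{align*}
a^-(x):=\liminf_{k\to\infty}\frac1k\log g_k^\dn(e^{kx}),\qquad
a^+(x):=\limsup_{k\to\infty}\frac1k\log g_k^\dn(e^{kx}),\qquad
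\psi^\pm(x):=\lim_{\epsilon\downarrow0}a^\pm(x-\epsilon).
\end{align*}
The functions $\psi^\pm$ are non-increasing and left-continuous, and
$\psi^\pm(0)=a^\pm(0)$. We say that $\{g_k\}$ \emph{has rate} $I$ if
\begin{align*}
\psi^-(x)=\psi^+(x)=-x-I(x)\quad\text{for all }x\in[0,\log m],
\end{align*}
and we set $I=\infty$ elsewhere. A rate is lower semi-continuous, and
$x+I(x)$ is non-decreasing on $[0,\log m]$.

\begin{lemma}[Existence of the sCGF]
\label{lem:scgf}
If $\{g_k\}$ has rate $I$, then for $\alpha\in\R$ and
$s=\max(1+\alpha,0)$,
\begin{align*}
\lim_{k\to\infty}\frac1k\log\sum_n n^\alpha g_k^\dn(n)
=\lim_{k\to\infty}\frac1k\log Z_s(g_k)
=\sup_x\{\alpha x-I(x)\}=:I^*(\alpha).
\end{align*}
The same is true along a subsequence.
\end{lemma}
\begin{IEEEproof}
Write $\psi=\psi^\pm$. As $\psi$ is non-increasing,
$I^*(\alpha)=\sup_{x\in[0,\log m]}\{sx+\psi(x)\}$. By Lemma
\ref{lem:tables}(c) it suffices to consider $\max_n n^sg_k^\dn(n)$. The
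choice $n=\lceil e^{k(x-\epsilon)}\rceil$ gives the lower bound. For the
upper bound, take maximizers $n_k\le m^k$ and a subsequence that attains
the upper limit and along which $k^{-1}\log n_k$ converges to some $x$.
Eventually $g_k^\dn(n_k)\le g_k^\dn(e^{k(x-\epsilon)})$, so the upper
limit is at most $sx+\psi(x)$.
\end{IEEEproof}

Unless stated otherwise, $a^\pm$ and $\psi^\pm$ now refer to the tables
$\{P_k\}$.

\begin{theorem}[The large deviations of guesswork]
\label{thm:main}
For any $\{(W_k,Y_k)\}$ the following are equivalent.

(i) The sequence $\{k^{-1}\log G_k\}$ satisfies a LDP.

(ii) The sequence $\{P_k\}$ has a rate $I$.

(iii) The limit of $k^{-1}\log P(G_k=\lceil e^{kx}\rceil)$ exists in
$[-\infty,0]$ for $x=0$ and for a dense set of $x\in[0,\log m]$.

In that case $I$ is the rate function of the LDP, and the limit in (iii)
equals $-x-I(x)$ at $x=0$ and at every continuity point of $I$ in
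$(0,\log m)$. A function $I:[0,\log m]\to[0,\infty]$ is the rate function
of some source if and only if it is lower semi-continuous, $\min I=0$,
and $x+I(x)$ is non-decreasing.
\end{theorem}
\begin{IEEEproof}
Let $x\in[0,\log m]$, and let $\pi_k(\epsilon)$ be the probability that
$|k^{-1}\log G_k-x|<\epsilon$. By monotonicity,
\begin{align*}
\pi_k(\epsilon)\le e^{k(x+\epsilon)}P_k^\dn(e^{k(x-\epsilon)}).
\end{align*}
If $0<\epsilon<x$, counting the integers in
$(e^{k(x-\epsilon)},e^{k(x-\epsilon/2)}]$ gives, for large $k$,
\begin{align*}
\pi_k(\epsilon)\ge\tfrac12e^{k(x-\epsilon/2)}P_k^\dn(e^{k(x-\epsilon/2)}).
\end{align*}
If $x=0$, then $\pi_k(\epsilon)\ge P_k^\dn(1)$. Hence
\begin{align}
\label{eq:local}
\lim_{\epsilon\downarrow0}\liminf_{k\to\infty}\frac1k\log\pi_k(\epsilon)
=x+\psi^-(x),\qquad
\lim_{\epsilon\downarrow0}\limsup_{k\to\infty}\frac1k\log\pi_k(\epsilon)
=x+\psi^+(x).
\end{align}
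On a compact space, a LDP with rate function $I$ holds if and only if
both of these local limits equal $-I(x)$ at every point
\cite[Theorems 4.1.11 and 4.1.18]{Dembo}. So (i) and (ii) are equivalent.

Condition (iii) says that $a^-=a^+$ at $0$ and on a dense set, and (ii)
follows on taking left limits. Conversely,
$\psi^\pm(x+)\le a^\pm(x)\le\psi^\pm(x)$. Under (ii), therefore,
$a^\pm(x)=-x-I(x)$ at $0$ and at the continuity points of $I$, which
omit only countably many $x$.

The three conditions on $I$ are clearly necessary. Given such an $I$, put
$\phi(x)=x+I(x)$ and
\begin{align*}
g_k(n)=\exp\big(-k\phi(k^{-1}\log n)\big),\qquad 1\le n\le m^k.
\end{align*}
As $\phi$ is non-decreasing and left-continuous, $\{g_k\}$ has rate $I$.
Lemma \ref{lem:scgf} with $\alpha=0$ gives $\sum_ng_k(n)=e^{o(k)}$.
Normalizing $g_k$ thus gives distributions on $\A^k$ with rate $I$.
\end{IEEEproof}

The direct estimate $P(G_k=n)\approx n^{-1}\exp(-kI(k^{-1}\log n))$,
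derived from the LDP in \cite{CD13}, is therefore equivalent to it. The
criterion also shows that the hypothesis of \cite{Hanawal11} controls
more than the moments.

\begin{corollary}[The information spectrum and guesswork]
\label{cor:spectrum}
Suppose there is no side information. If $\{-k^{-1}\log P_k(W_k)\}$
satisfies a LDP, then so does $\{k^{-1}\log G_k\}$.
\end{corollary}
\begin{IEEEproof}
Let $S_k=-k^{-1}\log P_k(W_k)\ge0$ have rate function $K$, and put
$\sigma(t)=\sup_{t'\le t}\{t'-K(t')\}$. The number of words with
probability at least $e^{-kt}$ is $N_k(t)=E(e^{kS_k};S_k\le t)$. Applying
the LDP to short intervals gives, for $\delta>0$,
\begin{align*}
\limsup_{k\to\infty}\frac1k\log N_k(t)\le\sigma(t)
\le\liminf_{k\to\infty}\frac1k\log N_k(t+\delta).
\end{align*}
So $\sigma(t)<x$ implies $\psi^+(x)\le-t$, and $\sigma(t)\ge x$ implies
$\psi^-(x)\ge-t$. Both $\psi^\pm(x)$ therefore equal
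$-\inf\{t:\sigma(t)\ge x\}$.
\end{IEEEproof}

We next ask how much the moments determine. We use the following
consequence of Carath\'eodory's theorem and compactness
\cite[Sections 12 and 17]{Rockafellar70}. If $I:\R\to(-\infty,\infty]$ is
lower semi-continuous and infinite outside a compact interval, then
\begin{align}
\label{eq:hull}
I^{**}(x)=\min\{\theta I(x_0)+(1-\theta)I(x_1):
\theta\in[0,1],\ \theta x_0+(1-\theta)x_1=x\}.
\end{align}

\begin{theorem}[What the moments determine]
\label{thm:moments}
Suppose that the limit \eqref{eq:scgf} exists for all $\alpha>-1$. Then
it exists for all $\alpha$, is constant on $(-\infty,-1]$, and equals
$\lim k^{-1}\log Z_{1+\alpha}(P_k)$ for $\alpha\ge-1$. Let
\begin{align*}
U:=\bigcup_{\alpha>-1}\big(\Lambda'(\alpha-),\Lambda'(\alpha+)\big).
\end{align*}

(a) At each $x\in[0,\log m]\setminus U$, both limits in \eqref{eq:local}
equal $-\Lambda^*(x)$.

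(b) There is a sequence of words, without side information, that has the
same sCGF and for which those limits differ at every $x\in U$.

Hence all sources with sCGF $\Lambda$ satisfy a LDP if and only if
$\Lambda$ is differentiable on $(-1,\infty)$.
\end{theorem}
\begin{IEEEproof}
The opening claims follow from Lemma \ref{lem:tables}(c) and the bounds
$m^{-k}\le Z_0(P_k)\le Z_s(P_k)\le m^{ks}Z_0(P_k)$, on letting
$s\downarrow0$.

(a) Lemma \ref{lem:tables}(b) gives
$\psi^+(x)\le\inf_{s\ge0}\{\Lambda(s-1)-sx\}=-x-\Lambda^*(x)$. Suppose
that $\psi^-(x)<-x-\Lambda^*(x)$. Choose $\epsilon>0$ with
$a^-(x-\epsilon)<-x-\Lambda^*(x)$, and a subsequence attaining this lower
limit. Thin it so that $k^{-1}\log P_k^\dn(e^{kx'})$ converges for every
rational $x'$. Along it, $\{P_k\}$ has a rate $R$ with
$R(x)>\Lambda^*(x)$, and $R^{**}=\Lambda^*$ by Lemma \ref{lem:scgf}.

By \eqref{eq:hull} there are $x_0<x<x_1$ such that $\Lambda^*$ is affine
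on $[x_0,x_1]$ and agrees with $R$ at both ends. Let $\alpha$ be its
slope there. If $\alpha\le-1$, then
\begin{align*}
x+R(x)\le x_1+R(x_1)=x_1+\Lambda^*(x_1)\le x+\Lambda^*(x),
\end{align*}
a contradiction. So $\alpha>-1$. As $[x_0,x_1]$ lies in the
subdifferential of $\Lambda$ at $\alpha$, we have $x\in U$.

(b) The function $\phi(x)=x+\Lambda^*(x)$ is non-decreasing and
left-continuous on $[0,\log m]$. On the closure of each component of $U$
it is affine, with slope $1+\alpha>0$. Let $r(x)$ be the least point of
$[x,\log m]$ outside $U$, and put $\tilde I(x)=\phi(r(x))-x$. Since $r$
is non-decreasing and left-continuous, so is $x+\tilde I(x)$. Moreover,
$\tilde I>\Lambda^*$ on $U$ and $\tilde I=\Lambda^*$ elsewhere. The
supremum of $\alpha x-\Lambda^*(x)$ is unchanged by removing the interior
of an interval on which $\Lambda^*$ is affine, so $\tilde I^*=\Lambda$.
In particular, $\min\tilde I=0$.

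By Theorem \ref{thm:main}, both $\Lambda^*$ and $\tilde I$ are rates of
sequences of words. Use the first sequence for even $k$ and the second
for odd $k$. The result has sCGF $\Lambda$ by Lemma \ref{lem:scgf}, and
$\psi^-<\psi^+$ on $U$.
\end{IEEEproof}

The case $U=\emptyset$ of (a) recovers the theorems of \cite{CD13,Li19}.
By (b), any further progress must use more about the source than its
moments.

\section{Sources with Memory}

Let $(\B,\mu)$ be a $\sigma$-finite measure space of side information
letters, and give $\Sigma=\A\times\B$ the product of counting measure and
$\mu$. We regard $(W_k,Y_k)$ as a word in $\Sigma^k$ with density $P$.

A \emph{weight} is a measurable function $f\ge0$ on finite words over
$\Sigma$ such that, for some integrable $\kappa$,
\begin{align*}
f(uz)\le\kappa(z)f(u)\quad\text{for all words $u$ and letters $z$}.
\end{align*}
Its restriction $f_k$ to $\Sigma^k$ is a table with rows $\A^k$. Put
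$\kappa_0=\max(1,\int\max_a\kappa(a,b)\,d\mu(b))$. Each row of $f_n$ has
$m^l$ extensions by $l$ letters, so
\begin{align}
\label{eq:truncate}
f_{n+l}^\dn(t)\le\kappa_0^l\,f_n^\dn(tm^{-l}).
\end{align}

We will join words by inserting short words between them. Single words
may have measure zero, so we insert from sets. A \emph{connector} of
length $l$ is a set $\{w\}\times E\subset\Sigma^l$, where $w\in\A^l$ and
$E\subset\B^l$ has finite positive measure, called its mass. The empty
word is a connector of mass $1$. A family of connectors has \emph{cost}
at most $c$ if it has at most $e^c$ members, each of length at most $c$
and mass at least $e^{-c}$. A \emph{selection} from a family consists of
one word from each member.

A weight is \emph{decoupled} if there are families $\C_k$ of cost at most
$c_k=o(k)$ such that
\begin{align}
\label{eq:decoupled}
f(u)f(v)\le e^{c_k}\max_{\xi\in\Xi}f(u\xi v)
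\end{align}
for all $u\in\Sigma^k$, all non-empty $v$ and all selections $\Xi$ from
$\C_k$.

When $\B$ is finite, the law $P$ of any process is a weight with
$\kappa=1$, and single words are connectors. Then \eqref{eq:decoupled}
asks only that $P(u\xi v)\ge e^{-o(|u|)}P(u)P(v)$ for some $\xi$ of
length $o(|u|)$, which is the selective lower decoupling of
\cite{Cuneo19}. It holds for all stationary $\psi$-mixing processes, and
indeed requires only the lower half of that mixing condition.

\begin{lemma}[Joining words]
\label{lem:join}
For each weight $f$ there is a constant $D$ with the following property.
Let $g(u_1,\ldots,u_r)$ be a table indexed by words of fixed lengths,
with total length $n$. Suppose that, for all selections
$\Xi_0,\ldots,\Xi_r$ from a family of cost at most $c$,
\begin{align*}
g(u_1,\ldots,u_r)\le\max_{\xi_i\in\Xi_i}f(\xi_0u_1\xi_1\cdots u_r\xi_r).
\end{align*}
Then for $N\le n$ and $t>0$,
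\begin{align*}
f_N^\dn(e^{-\Delta}t)\ge e^{-\Delta}g^\dn(t),
\qquad\text{where }\Delta=D\big((r+1)c+n-N\big).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Put $c'=(r+1)c$. Bound the maximum by a sum of at most $e^{c'}$ tables
$h_\xi(u_1,\ldots,u_r)=f(\xi_0u_1\cdots u_r\xi_r)$, one for each choice
of $r+1$ connectors. By Lemma \ref{lem:tables}(a),
$g^\dn(t)\le\sum_\xi h_\xi^\dn(e^{-c'}t)$.

Now draw all the words in all the selections independently, each from
the normalized measure on its connector. Consider one term, whose
connectors have total length $l\le c'$. The table $h_\xi$ is obtained
from $f_{n+l}$ by keeping some of the rows and fixing $l$ side
information letters. Integrating over those letters shows that the mean
of $h_\xi^\dn(e^{-c'}t)$ is at most $e^{c'}f_{n+l}^\dn(e^{-c'}t)$. By
\eqref{eq:truncate},
\begin{align*}
g^\dn(t)\le e^{2c'}\kappa_0^{\,c'+n-N}
f_N^\dn\big(e^{-c'}m^{-(c'+n-N)}t\big).
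\end{align*}
So $D=2+\log\kappa_0+\log m$ suffices.
\end{IEEEproof}

\begin{theorem}[Decoupled sources]
\label{thm:decoupled}
If $f$ is a decoupled weight, then $\{f_k\}$ has a convex rate. If also
$e^{-o(k)}f\le P\le e^{o(k)}f$ uniformly on $\Sigma^k$, then $\Lambda$
exists and $\{k^{-1}\log G_k\}$ satisfies a LDP with rate function
$\Lambda^*$.
\end{theorem}
\begin{IEEEproof}
In this proof $a^\pm$ and $\psi^\pm$ refer to $\{f_k\}$. We may assume
that each $\C_k$ contains the empty word. Fix $k$ and, for large $N$, let
$r=\lceil N/k\rceil$. Applying \eqref{eq:decoupled} repeatedly from the
right shows that $g=e^{-rc_k}f_k^{\otimes r}$ satisfies the hypothesis of
Lemma \ref{lem:join}. Together with Lemma \ref{lem:tables}(a), this gives
\begin{align*}
f_N^\dn\Big(e^{-\Delta}\prod_{i=1}^rt_i\Big)
\ge e^{-\Delta-rc_k}\prod_{i=1}^rf_k^\dn(t_i),
\end{align*}
where $\Delta/N\to Dc_k/k$ as $N\to\infty$.

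Let $x=\theta x_0+(1-\theta)x_1$ with $\theta\in(0,1]$, let $\epsilon>0$,
and suppose $k$ is so large that $Dc_k/k<\epsilon$. Take
$\lfloor\theta r\rfloor$ of the $t_i$ equal to $e^{k(x_0-\epsilon)}$ and
the rest equal to $e^{k(x_1-\epsilon)}$. Letting $N\to\infty$,
\begin{align*}
a^-(x-2\epsilon)\ge
\frac\theta k\log f_k^\dn(e^{k(x_0-\epsilon)})
+\frac{1-\theta}k\log f_k^\dn(e^{k(x_1-\epsilon)})
-\frac{(D+1)c_k}k.
\end{align*}
For $\theta=1$, take the upper limit in $k$ and let $\epsilon\downarrow0$
to obtain $\psi^-\ge\psi^+$. For $\theta<1$, take the lower limit instead
to obtain that $\psi^-$ is concave. Thus $\{f_k\}$ has a convex rate $I$.

Factors $e^{o(k)}$ do not affect a rate. So under the second hypothesis,
Theorem \ref{thm:main} gives the LDP, and Lemma \ref{lem:scgf} gives
$\Lambda=I^*$. By convexity, $I=\Lambda^*$.
\end{IEEEproof}

We call the source a \emph{matrix product source} if $(W_k,Y_k)$ consists
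of the first $k$ letters of a process on $\Sigma$ and, for all $k\ge0$
and $u=z_1\cdots z_k$,
\begin{align*}
P(u)=\lambda(M_u),\qquad M_u:=M_{z_1}\cdots M_{z_k}.
\end{align*}
Here $z\mapsto M_z$ is an integrable function with values in the complex
$d\times d$ matrices, and $\lambda$ is a linear functional. Every
finite-state hidden Markov model has this form. The entry $M_z(i,j)$ is
the density of emitting $z$ while moving from state $i$ to state $j$, and
$\lambda(A)=\sum_{i,j}\nu_iA(i,j)$ for the initial distribution $\nu$.
The outcomes of repeated measurements on a finite-dimensional quantum
system are another example.

Discard a null set from $\B$ so that each $M_{(a,b)}$ lies in the
essential range of $b\mapsto M_{(a,b)}$. Then for each word $u$ and each
$\delta>0$, there is a connector of words $u'$ with
$\|M_{u'}-M_u\|<\delta$. The relations $P(u)\ge0$ and
$P(u)=\int P(uz)\,dz$ hold for almost every $u$ and are closed conditions
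on $M_u$. They therefore hold for every $u$.

Let $\M$ be the algebra spanned by all the $M_u$, modulo its largest
two-sided ideal contained in $\ker\lambda$. We keep the notation $M_u$
and $\lambda$ in the quotient, and fix a norm on it. Wedderburn's
principal theorem \cite[Section 72]{Curtis62} gives a decomposition
\begin{align*}
\M=S_1\oplus\cdots\oplus S_q\oplus J.
\end{align*}
Here $J$ is a nilpotent ideal and the $S_i$ are simple subalgebras with
$S_iS_j=0$ for $i\ne j$, whose units $e_i$ sum to $1$. The projections
$\pi_i:\M\to S_i$ are algebra homomorphisms. Put
\begin{align*}
f^i(u):=\|\pi_i(M_u)\|,
\end{align*}
and call $(i,j)$ \emph{linked} if $e_i\M e_j\ne0$. Each pair $(i,i)$ is
linked.

The difficulty is that the matrices need not be non-negative, so
contributions from different components could cancel. Part (b) of the
next lemma shows that short connectors prevent this.

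\begin{lemma}[Components and links]
\label{lem:links}
(a) The density $P$ is a weight, and each $f^i$ is a decoupled weight.

(b) There is a finite family of connectors such that, for all linked
$(i,j)$, all words $u,v$ and all selections $\Xi_0,\Xi_1,\Xi_2$,
\begin{align*}
f^i(u)f^j(v)\le C\max_{\xi_l\in\Xi_l}P(\xi_0u\xi_1v\xi_2).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Choose words whose matrices form a basis of $\M$. For each of them,
choose a connector on which $M$ stays within $\delta$ of that basis
element. If $\delta$ is small, then for every selection $\Xi$, each
$A\in\M$ can be written as
\begin{align}
\label{eq:expand}
A=\sum_{\xi\in\Xi}\gamma_\xi M_\xi,\qquad\sum_\xi|\gamma_\xi|\le C\|A\|.
\end{align}
The averages of $M$ over these connectors also form a basis.

(a) If $\bar A$ is the average over a connector of mass $\eta$, then
$0\le\lambda(M_u\bar A)\le P(u)/\eta$. It follows that
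$|\lambda(M_uA)|\le C\|A\|P(u)$ for all $A$. Taking $A=M_z$ shows that
$P$ is a weight. Each $f^i$ is a weight because $\pi_i$ is
multiplicative.

As $S_i$ is simple, $XS_iX'\ne0$ for all non-zero $X,X'\in S_i$.
Compactness of the unit sphere then gives
\begin{align*}
\|X\|\|X'\|\le C\sup_{A\in S_i,\,\|A\|\le1}\|XAX'\|.
\end{align*}
Take $X=\pi_i(M_u)$ and $X'=\pi_i(M_v)$, and expand $A=\pi_i(A)$ by
\eqref{eq:expand}. This proves \eqref{eq:decoupled} for $f^i$, with $c_k$
constant.

(b) With $J^0=\M$, let $n$ be the largest integer for which
$V:=e_iJ^ne_j\ne0$. Let $A\in V$ and $X,X'\in\M$. In $e_iXAX'e_j$, any
term involving the $J$-part of $X$ or of $X'$ lies in
$e_iJ^{n+1}e_j=0$. Hence
\begin{align}
\label{eq:nocancel}
e_iXAX'e_j=\pi_i(X)A\pi_j(X').
\end{align}

If $X\in S_i$ and $X'\in S_j$ are non-zero, then $XVX'\ne0$. Otherwise,
since $S_iVS_j\subset V$, we would have $(S_iXS_i)V(S_jX'S_j)=0$. By
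simplicity the two brackets span $S_i$ and $S_j$, so this would force
$V=e_iVe_j=0$. Compactness and \eqref{eq:nocancel} now give
\begin{align*}
f^i(u)f^j(v)\le C\sup_{A\in V,\,\|A\|\le1}\|e_iM_uAM_ve_j\|.
\end{align*}

As $\ker\lambda$ contains no non-zero ideal of $\M$, the map
$X\mapsto\sup_{\|A_0\|,\|A_2\|\le1}|\lambda(A_0XA_2)|$ is a norm, and so
is equivalent to $\|\cdot\|$. Therefore
\begin{align*}
f^i(u)f^j(v)\le C\sup_{\|A_0\|,\|A\|,\|A_2\|\le1}
|\lambda(A_0e_iM_uAM_ve_jA_2)|.
\end{align*}
Expanding $A_0e_i$, $A$ and $e_jA_2$ by \eqref{eq:expand} completes the
proof.
\end{IEEEproof}

By Theorem \ref{thm:decoupled} and Lemma \ref{lem:scgf}, each $\{f^i_k\}$
has a convex rate $I_i=\Lambda_i^*$, where
\begin{align*}
\Lambda_i(\alpha):=\lim_{k\to\infty}\frac1k\log Z_{\max(1+\alpha,0)}(f^i_k).
\end{align*}
We allow $\Lambda_i\equiv-\infty$, in which case $I_i\equiv\infty$.

\begin{theorem}[Matrix product sources]
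\label{thm:matrix}
For every matrix product source, and in particular for every finite-state
hidden Markov source with side information, $\{k^{-1}\log G_k\}$
satisfies a LDP with the rate function $I$ in \eqref{eq:rate}.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:hull}, and because each $(i,i)$ is linked,
\begin{align}
\label{eq:twopoint}
I(x)=\min\{\theta I_i(x_0)+(1-\theta)I_j(x_1):
(i,j)\text{ linked},\ \theta\in[0,1],\ \theta x_0+(1-\theta)x_1=x\}.
\end{align}
By Theorem \ref{thm:main}, it suffices to prove that
$\psi^+(x)\le-x-I(x)\le\psi^-(x)$ for $x\in[0,\log m]$.

For the lower bound, assume $I(x)<\infty$ and take a minimizer in
\eqref{eq:twopoint}. We may suppose $0<\theta<1$, since a single term
$I_i(x)$ is also obtained with $j=i$ and $x_0=x_1=x$. Put
$k_0=\lfloor\theta k\rfloor$ and $k_1=k-k_0$. Lemma \ref{lem:links} lets
us apply Lemma \ref{lem:join} to the weight $P$, with
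$g=C^{-1}f^i_{k_0}\otimes f^j_{k_1}$ and $N=n=k$. For a constant $\Delta$,
we obtain
\begin{align*}
P_k^\dn(e^{-\Delta}t_0t_1)
\ge C^{-1}e^{-\Delta}(f^i_{k_0})^\dn(t_0)\,(f^j_{k_1})^\dn(t_1).
\end{align*}
With $t_l=e^{k_l(x_l-\epsilon)}$, this yields
$a^-(x-2\epsilon)\ge-x-\theta I_i(x_0)-(1-\theta)I_j(x_1)$. Thus
$\psi^-(x)\ge-x-I(x)$.

For the upper bound, write $M_z=\sum_i\pi_i(M_z)+N_z$ with $N_z\in J$,
and choose $\nu$ with $J^\nu=0$. Multiplying out expresses $M_u$, for
$u\in\Sigma^k$, as a sum of polynomially many terms
\begin{align*}
\pi_{i_1}(M_{u_1})N_{z_1}\pi_{i_2}(M_{u_2})\cdots
N_{z_{r-1}}\pi_{i_r}(M_{u_r}),
\qquad u=u_1z_1u_2\cdots z_{r-1}u_r,\quad r\le\nu,
\end{align*}
where the $u_a$ may be empty. Such a term vanishes unless $(i_a,i_b)$ is
linked for all $a\le b$. Call a sequence $c=(i_1,\ldots,i_r)$ with that
property a chain, and put $\Lambda_c=\max_a\Lambda_{i_a}$. There are
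finitely many chains with $r\le\nu$.

It follows that $P_k$ is bounded by a sum of $K$ tables, with $K$
polynomial in $k$. Each has the form
\begin{align*}
h=C\,f^{i_1}_{k_1}\otimes\|N\|\otimes\cdots\otimes\|N\|\otimes f^{i_r}_{k_r},
\qquad k_1+\cdots+k_r=k-r+1,
\end{align*}
for some chain $c$. Here $\|N\|$ is the one-letter table
$z\mapsto\|N_z\|$, which has finite $Z_s$ by integrability.

Fix $s\ge0$ and a real $\beta>\Lambda_c(s-1)$. Then
$Z_s(f^{i_a}_l)\le Ce^{l\beta}$ for all $l\ge0$ and all $a$. By Lemma
\ref{lem:tables}(b),
\begin{align*}
h^\dn(t/K)\le C(K/t)^se^{k\beta},
\end{align*}
uniformly in $k_1,\ldots,k_r$. Sum these bounds using Lemma
\ref{lem:tables}(a), choosing $s$ and $\beta$ separately for each chain.
With $t=e^{k(x-\epsilon)}$ and $\epsilon\downarrow0$, we find
\begin{align*}
\psi^+(x)\le\max_c\inf_{s\ge0}\{\Lambda_c(s-1)-sx\}
=-x-\min_c\Lambda_c^*(x).
\end{align*}
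Finally, $\Lambda_c^*=(\min_aI_{i_a})^{**}$. By \eqref{eq:hull}, its value
at $x$ is $\theta I_{i_a}(x_0)+(1-\theta)I_{i_b}(x_1)$ for some $a\le b$
and some $\theta x_0+(1-\theta)x_1=x$. That pair is linked, so
$\Lambda_c^*(x)\ge I(x)$ by \eqref{eq:twopoint}.
\end{IEEEproof}

The $\Lambda_i$ are defined by limits, and we do not claim a closed form
for them. Formula \eqref{eq:rate} does show that, however many components
the source has, the most likely way to produce a given guesswork uses at
most two of them at exponential scale.

\section{Examples}

None of the following examples has side information, and none satisfies
the hypotheses of \cite{CD13,Li19}.

\emph{Hidden Markov letters}.

Let the letters be $0$ and $1$. Suppose first that a single fair coin
toss decides whether the word consists of fair bits or only of zeros.
Then $M_0={\rm diag}(1/2,1)$ and $M_1={\rm diag}(1/2,0)$. The two
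components are not linked, and they have
$\Lambda_1(\alpha)=\max(\alpha,-1)\log2$ and $\Lambda_2=0$. Theorem
\ref{thm:matrix} gives
\begin{align*}
I(0)=0,\qquad I(x)=\log2-x\quad\text{for }x\in(0,\log2].
\end{align*}
This is neither convex nor continuous, and it differs from $\Lambda^*$,
which vanishes on $[0,\log2]$.

Suppose instead that the source emits fair bits for a geometric time and
zeros thereafter. For $0<\rho<1$, take
\begin{align*}
M_0=\begin{pmatrix}\rho/2&1-\rho\\0&1\end{pmatrix},\qquad
M_1=\begin{pmatrix}\rho/2&0\\0&0\end{pmatrix},
\end{align*}
with the chain started in the first state. Now $\M$ is the algebra of
upper triangular matrices and the components are linked. We have
$\Lambda(\alpha)=\max(0,\alpha\log2+\log\rho)$, which has a corner, and
$I(x)=x\log_2(1/\rho)$ on $[0,\log2]$.

\emph{Renewal letters}.

Corners also occur for stationary ergodic sources, cf.\ \cite{Wu22}.
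Consider the stationary binary process in which the distances between
successive ones are i.i.d., equal to $l$ with probability proportional to
$l^{-3}$. Let $f(u)$ be the probability that the letters following a one
are $u1$. Then $f(u1v)=f(u)f(v)$ and $f(uz)\le f(u)$, so $f$ is a
decoupled weight. It differs from $P$ only in the factors for the first
and last runs of zeros, and so only by a polynomial in the word length.
Theorem \ref{thm:decoupled} gives the LDP with rate function $\Lambda^*$.

The all-zero word has probability of order $1/k$, so $\Lambda(\alpha)=0$
for $\alpha\le0$. For $\alpha>0$, $\Lambda(\alpha)$ is at least $\alpha$
times the specific Shannon entropy, which is positive. Thus $\Lambda$ is
not differentiable at $0$.

\emph{Finitary letters}.

The last example shows that finitely many hidden states cannot be
replaced by countably many in Theorem \ref{thm:matrix}, even if return
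times have exponential tails.

\begin{theorem}[Moments without a LDP]
\label{thm:finitary}
There is a stationary process on a finite alphabet, which is a finitary
coding of an i.i.d.\ process, such that $\Lambda(\alpha)$ exists for all
$\alpha$ but neither $\{k^{-1}\log G_k\}$ nor the information spectrum
satisfies a LDP.
\end{theorem}
\begin{IEEEproof}
The alphabet is the disjoint union of $\A_0,\A_1,\A_2$ and $\A_*$, where
$|\A_\sigma|=4^\sigma$ and $|\A_*|=B:=2^{100}$. The process is a
concatenation of independent cycles. A cycle of type $(\sigma,L)$
consists of a \emph{run} of $L$ letters from $\A_\sigma$ followed by $L$
letters from $\A_*$, all independent and uniform. It has probability
\begin{align*}
q(\sigma,L)=\tfrac14\,2^{-(3-\sigma)L}.
\end{align*}
All $L\ge1$ are allowed for $\sigma\in\{0,2\}$, but for $\sigma=1$ only
factorials $L=j!$ are allowed. These probabilities sum to less than
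$1/2$. With the remaining probability, a cycle is a single uniform letter
from $\A_*$.

Take the stationary version, and let $T\ge1$ be the mean cycle length. A
given position occupies a specified place in a cycle of type $(\sigma,L)$
with probability $q(\sigma,L)/T$. The cycle type, the place in the cycle
and the current letter form an irreducible, aperiodic, countable-state
Markov chain whose return times have exponential tails. Every such
stationary chain is a finitary factor of an i.i.d.\ process
\cite{Rudolph82}, \cite[Theorem 1]{Angel21}. Hence so is our process.

We first show that the LDP fails. If $k=j!$, each of the $4^k$ words in
$\A_1^k$ has probability at least $q(1,k)4^{-k}/T=2^{-4k}/(4T)$. So
\begin{align}
\label{eq:good}
\psi^+(\log4)\ge-4\log2.
\end{align}

Now let $k=3\cdot j!$ with $j\ge8$, and consider the words of positive
probability. Let $E_*$ be the set of those with at least $k/20$ letters
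in $\A_*$. Each has probability at most $B^{-k/20}=2^{-5k}$.

In any other word, each run except the last is followed, within the word,
by at least as many letters from $\A_*$. Those runs have total length
less than $k/20$. So the last run is longer than $0.9k$, and it covers
position $\lceil k/2\rceil$. Let $E_\sigma$ be the set of such words
whose last run is from $\A_\sigma$. Then
\begin{align*}
P(W_k\in E_\sigma)\le\sum_{L>0.9k}Lq(\sigma,L).
\end{align*}
For $\sigma=0$ this is $O(k2^{-2.7k})$, and for $\sigma=2$ it is
$O(k2^{-0.9k})$. For $\sigma=1$ it is $O(k2^{-6k})$, because the allowed
values satisfy $L\ge(j+1)!\ge3k$.

By uniformity of the letters, each word in $E_2$ has probability at most
$16^{-0.9k}P(W_k\in E_2)=O(k2^{-4.5k})$. The $n^{\rm th}$ largest
probability in $E_0$ is at most $P(W_k\in E_0)/n$. Applying Lemma
\ref{lem:tables}(a) to the four sets gives
$P_k^\dn(2^{1.8k})=O(k2^{-4.5k})$. Therefore
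$\psi^-(\log4)\le-4.5\log2$. Together with \eqref{eq:good} and Theorem
\ref{thm:main}, this rules out a LDP for guesswork. Corollary
\ref{cor:spectrum} then rules one out for the information spectrum.

It remains to show that $\Lambda$ exists. By Lemma \ref{lem:tables}(c)
and Theorem \ref{thm:moments}, it suffices to show that
$k^{-1}\log F_k$ converges for each $\beta>0$, where
$F_k=\sum_wP_k(w)^\beta$.

Let $Q_n(w)$ be the probability that the $n$ letters after a cycle
boundary spell $w$ and end at a cycle boundary. The sums
$U_n=\sum_wQ_n(w)^\beta$ are positive, supermultiplicative and at most
exponential in $n$. So $n^{-1}\log U_n$ converges to a finite $b$, and
$U_n\le e^{nb}$. As $P_k(w)\ge Q_k(w)/T$, we have
$\liminf k^{-1}\log F_k\ge b$.

To account for incomplete cycles, define
\begin{align*}
h_\sigma(i,j)=-\beta(3-\sigma)\max(i,j)\log2
+(1-\beta)(i\sigma\log4+j\log B),
\end{align*}
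and let $b'$ be the maximum of $h_\sigma(\theta,1-\theta)$ over
$\sigma\in\{0,2\}$ and $\theta\in[0,1]$. Since $h_\sigma$ is homogeneous
and $h_1=(h_0+h_2)/2$, we have $h_\sigma(i,j)\le(i+j)b'$ for all three
values of $\sigma$. Let $\sigma\in\{0,2\}$ and $i+j=k$. Every word in
$\A_\sigma^i\A_*^j$ can occur inside a cycle of type
$(\sigma,\max(i,j))$, so $F_k\ge(4T)^{-\beta}e^{h_\sigma(i,j)}$. Hence
$\liminf k^{-1}\log F_k\ge b'$.

Conversely, the first $k$ letters consist of an opening piece of a cycle,
a string of complete cycles and a closing piece of a cycle, any of which
may be empty. A non-empty piece lies in $\A_\sigma^i\A_*^j$ for some
shape $(\sigma,i,j)$. The probability that a given word of this shape is
the opening piece, or is the closing piece when started from a cycle
boundary, is at most
\begin{align*}
4^{-\sigma i}B^{-j}\sum_{L\ge\max(i,j)}2Lq(\sigma,L)
\le Ck\,4^{-\sigma i}B^{-j}2^{-(3-\sigma)\max(i,j)}.
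\end{align*}
The $\beta^{\rm th}$ powers of these bounds, summed over all words of
that shape, total $(Ck)^\beta e^{h_\sigma(i,j)}\le(Ck)^\beta e^{(i+j)b'}$.

There are $K=O(k^4)$ choices for the two shapes. For each choice, the
probability factorizes at the cycle boundaries, and the complete cycles
contribute $U_n\le e^{nb}$, where $n$ is their total length. Using
$(\sum_{l\le K}p_l)^\beta\le K^\beta\sum_lp_l^\beta$, we find that $F_k$
is at most a polynomial in $k$ times $e^{k\max(b,b')}$. Thus
$k^{-1}\log F_k\to\max(b,b')$.
\end{IEEEproof}

In this example the runs from $\A_1$ are invisible to the moments
whenever they fill the whole word, because $h_1$ is the average of $h_0$
and $h_2$. They nevertheless change the distribution of guesswork at
exponential scale for infinitely many word lengths.

\end{document}
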